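# Noisy binary search with monotonic probabilities: the optimal second-order term and error exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gretta and Price solved the Karp–Kleinberg noisy binary search problem on $n$ coins, with failure probability $\delta$, using $\frac1C\big(\ln n+O(\ln^{2/3}n\,\ln^{1/3}\frac1\delta+\ln\frac1\delta)\big)$ flips, where $C$ is a channel capacity. We give a one-phase deterministic algorithm that reduces the middle term to $\sqrt{\ln n\,\ln\frac1\delta}$, with explicit constants. We prove that this order is optimal for small $\delta$, and we find its exact coefficient when $\delta\to0$ and $\delta=n^{-o(1)}$. For target probability $1/2$ we determine the query complexity within a factor $1+O(1/\sqrt{\ln n})$, uniformly in $\delta$. In particular, the optimal error exponent is exactly half the sphere-packing exponent, at every rate below capacity.

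## 1. Introduction

### The problem

There are $n$ coins with unknown head probabilities $p_1\le\dots\le p_n$. Given a target $\tau$ and a tolerance $\varepsilon$, put $a=\tau-\varepsilon$ and $b=\tau+\varepsilon$. An algorithm flips coins adaptively. It must output a *good* index $i\in\{1,\dots,n-1\}$, meaning that $[p_i,p_{i+1}]\cap(a,b)\neq\emptyset$. A good index is assumed to exist.

Let $T^*$ be the least $T$ such that some randomized algorithm always uses at most $T$ flips and fails with probability at most $\delta$ on every instance.

As in [GP24], $\tau\in(0,1)$ is fixed. Throughout, $0<\varepsilon\le\frac12\min(\tau,1-\tau)$, $0<\delta\le\frac12$ and $n\ge3$. Implied constants depend only on $\tau$. Logarithms are natural, and
$$L=\ln n,\qquad \lambda=\ln(2/\delta),\qquad v(x)=x(1-x),\qquad \phi(x)=\ln\frac{x}{1-x}.$$

Let $D(x\|z)$ be the Kullback–Leibler divergence between Bernoulli laws. Define $r_*\in(a,b)$ and $C$ by
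$$D(a\|r_*)=D(b\|r_*)=C.$$
Then $C$ is the capacity, in nats, of the binary channel with head probabilities $a$ and $b$. It equals $C_{\tau,\varepsilon}\ln 2$ in the notation of [GP24].

### Previous results

Karp and Kleinberg [KK07] introduced the problem and proved $T^*=\Theta(\varepsilon^{-2}\ln n)$ for constant $\delta$. To my knowledge, the best previous upper bound is the main theorem of Gretta and Price [GP24]:
$$CT^*\le L+O(L^{2/3}\lambda^{1/3}+\lambda).$$
They showed that the leading term is optimal and asked whether the lower-order terms can be reduced.

More is known in the *fixed-noise* case, where $\tau=\frac12$ and every $p_i\in\{a,b\}$, which goes back to Burnashev and Zigangirov [BZ74]. For that case, Dereniowski, Łukasiewicz and Uznański [DŁU25] use $(L+O(\sqrt{L\lambda}+\lambda))/C$ flips, and Gu and Xu [GX23] give sharp bounds on the expected number of flips.

The known sharp lower bounds use only instances with $p_i\in\{a,b\}$, through a reduction to channel coding with feedback. For example, for fixed $\varepsilon$ and $\delta<\frac12$, the converse in [WSA20] gives $CT^*\ge L+\Omega(\sqrt L)$.

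### New results

Let $\chi=\max_{[a,b]}v\,/\min_{[a,b]}v$. The assumption on $\varepsilon$ gives $\chi\le\max\{\frac ba,\frac{1-a}{1-b}\}\le3$, and $\chi=1+O(\varepsilon)$.

**Theorem 1.** A deterministic algorithm achieves
$$T^*\le\left\lceil\frac{(\sqrt L+\sqrt{2\chi\lambda})^2}{C}\right\rceil .$$
In particular, $CT^*\le L+O(\sqrt{L\lambda}+\lambda)$.

To state the exact coefficient, write $r_*=\pi_0a+\pi_1b$ with $\pi_0+\pi_1=1$, and set
$$V_0=v(a)\big(\phi(r_*)-\phi(a)\big)^2,\qquad V_1=v(b)\big(\phi(b)-\phi(r_*)\big)^2,$$
$$\Gamma=\sqrt{2/C}\,\big(\sqrt{\pi_0V_0}+\sqrt{\pi_1V_1}\big).$$

**Theorem 2.** For every $\tau$ the following hold.

- **(a)** There are $n_0$ and $\delta_0>0$, depending only on $\tau$, such that for $n\ge n_0$ and $\delta\le\delta_0$,
$$CT^*=L+\Theta(\sqrt{L\lambda}+\lambda).$$
- **(b)** Along any sequence $(n,\varepsilon,\delta)$ with $\lambda\to\infty$ and $\lambda=o(L)$,
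$$CT^*=L+(1+o(1))\,\Gamma\sqrt{L\lambda}.$$
- **(c)** Along any sequence with $n\to\infty$ and $\varepsilon\to0$, with no further condition on $\delta$,
$$CT^*=(1+o(1))\big(\sqrt L+\sqrt{2\lambda}\big)^2.$$

For $\tau=\frac12$, one formula covers all regimes.

**Theorem 3.** Let $\tau=\frac12$. Let $x\in(a,\frac12)$ be the unique solution of
$$\frac{L}{D(x\|\frac12)}=\frac{2\lambda}{D(x\|a)},$$
and let $S=S(L,\lambda)$ be the common value. Then, uniformly in $\varepsilon$ and $\delta$,
$$\big(1-O(L^{-1/2})\big)\,S\le T^*\le\lceil S\rceil .$$

The sphere-packing exponent of the binary symmetric channel is $E_{\rm sp}(R)=D(x\|a)$, where $x\in(a,\frac12)$ solves $D(x\|\frac12)=R$. The function $S$ is homogeneous of degree one and strictly increasing in $\lambda$, and $S(R,\frac12E_{\rm sp}(R))=1$. So for fixed $\varepsilon$ and $0<R<C$, the optimal failure probability with $T$ flips and $\lceil e^{RT}\rceil$ coins is
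$$\exp\!\big(-(\tfrac12+o(1))\,E_{\rm sp}(R)\,T\big).$$

These lower bounds cannot be obtained from fixed-noise instances, whose second-order term is smaller by a factor of at least $\sqrt2$.

**Proposition 4.** Fix $\tau=\frac12$ and $\varepsilon$, and let $\lambda\to\infty$ with $\lambda=o(L)$. Fixed-noise instances can be solved with $\big(L+(1+o(1))\Gamma\sqrt{L\lambda/2}\big)/C$ flips.

### Methods and credit

The queries are those of Horstein's probabilistic bisection [Hor63], in the asymmetric form also used in [GP24]. Tuning the updates to a noisier channel goes back to Zigangirov [Zig70]. Likelihood-ratio supermartingales are a classical tool of Ville and Wald. The new part of the algorithm is its output rule. A deterministic inequality (Lemma 6) shows that the bisection transcript already certifies an answer. This removes the final bias-estimation stage that causes the $L^{2/3}$ term in [GP24].

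The lower bound is a change of measure in the style of Haroutunian [Har77]. Its new ingredients are two families of lopsided instances and an auxiliary law that responds to the algorithm's queries so as to stay close to both.

## 2. Preliminaries

For $x,z\in(0,1)$ and $y\in[0,1]$, let $\ell_{x,z}(y)=y\ln\frac xz+(1-y)\ln\frac{1-x}{1-z}$. Direct calculation gives
$$\ell_{x,z}(y)=D(y\|z)-D(y\|x)=D(x\|z)+(\phi(x)-\phi(z))(y-x).\tag{1}$$

Taylor's theorem, in the variable $x$ and in the variable $\phi(z)$ respectively, gives
$$D(x\|z)=\frac{(x-z)^2}{2v(\xi)}=\frac{v(\xi')}{2}\big(\phi(x)-\phi(z)\big)^2\tag{2}$$
for some $\xi,\xi'$ between $x$ and $z$. We also use the standard bounds $2(x-z)^2\le D(x\|z)\le (x-z)^2/v(z)$. On $[a,b]$ we have $D(x\|z)=\Theta((x-z)^2)$ and $|\phi(x)-\phi(z)|=\Theta(|x-z|)$.

With $m=(1-q)x+qz$, define the mutual information
$$I(q;x,z)=(1-q)D(x\|m)+qD(z\|m).$$
It is convex in $(x,z)$. By (1), for every $r$,
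$$(1-q)D(x\|r)+qD(z\|r)=I(q;x,z)+D(m\|r).\tag{3}$$
Taking $r=r_*$ shows that $C=\max_qI(q;a,b)$.

Applying (2) to the definition of $r_*$ gives $1/\chi\le(\pi_1/\pi_0)^2\le\chi$. Hence
$$\pi_0,\pi_1>\tfrac13,\qquad C=\Theta(\varepsilon^2),\qquad C=(1+O(\varepsilon))\frac{\varepsilon^2}{2v(\tau)},\qquad V_i=\Theta(\varepsilon^2),\qquad \Gamma=\Theta(1).$$

## 3. The algorithm

### 3.1 Parameters

Fix $\rho_0,\rho_1>0$. For $r\in[a,b]$, define $a'$ and $b'$ by
$$\phi(a')=\frac{\phi(r)+\rho_0\phi(a)}{1+\rho_0},\qquad \phi(b')=\frac{\phi(r)+\rho_1\phi(b)}{1+\rho_1}.$$
Choose $r\in(a,b)$ so that
$$D(a'\|r)+\rho_0D(a'\|a)=D(b'\|r)+\rho_1D(b'\|b)=:K.\tag{4}$$
Such an $r$ exists by continuity: at $r=a$ only the left side vanishes, and at $r=b$ only the right side does. We then have $a<a'<r<b'<b$.

The choice of $a'$ and $b'$ makes the slopes in (1) cancel. Thus, for all $y$,
$$\ell_{a',r}(y)+\rho_0\,\ell_{a',a}(y)=K=\ell_{b',r}(y)+\rho_1\,\ell_{b',b}(y).\tag{5}$$

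### 3.2 Queries and output

Define $q$ by $r=(1-q)a'+qb'$, and put
$$T=\left\lceil\frac{L+(\rho_0+\rho_1)\lambda}{K}\right\rceil .\tag{6}$$
Associate coin $j$ with the cell $(j-1,j]$. Start with the density $f_0=1/n$ on $(0,n]$. For $t=1,\dots,T$:

1. Let $x_t$ be the $q$-quantile of $f_{t-1}$.
2. Flip coin $\lceil x_t\rceil$ and call the result $y_t\in\{0,1\}$.
3. Obtain $f_t$ by multiplying $f_{t-1}$ by $e^{\ell_{b',r}(y_t)}$ on $(0,x_t]$ and by $e^{\ell_{a',r}(y_t)}$ on $(x_t,n]$.

Since $r=(1-q)a'+qb'$, each $f_t$ is a positive probability density.

Let $k_t(j)\in[0,1]$ be the length of $(j-1,j]\cap(0,x_t]$, and define
$$Z_0(j)=\sum_{t=1}^T(1-k_t(j))\,\ell_{a',a}(y_t),\qquad Z_1(j)=\sum_{t=1}^Tk_t(j)\,\ell_{b',b}(y_t).$$
These measure the evidence against "$p_j\le a$" and against "$p_j\ge b$", respectively.

**Output.** Let $\hat\jmath$ be the largest $j\in\{1,\dots,n\}$ with $Z_0(j)<\lambda$, or $0$ if there is none. Return the element of $\{1,\dots,n-1\}$ nearest to $\hat\jmath$.

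Both $f_t$ and $Z_0$ are piecewise constant with $O(T)$ pieces. Given the parameters, the algorithm therefore takes $O(T^2)$ real arithmetic operations.

### 3.3 Correctness

**Lemma 5.** If $p_j\le a$, then $\Pr[Z_0(j)\ge\lambda]\le\delta/2$. If $p_j\ge b$, then $\Pr[Z_1(j)\ge\lambda]\le\delta/2$.

*Proof.* Suppose $p_j\le a$. The weight $w=1-k_t(j)$ is determined before flip $t$. If $w>0$, then $\lceil x_t\rceil\le j$, so the flipped coin has bias $p\le a$. Conditionally on the past,
$$\mathbb E\,e^{\ell_{a',a}(y_t)}=p\frac{a'}a+(1-p)\frac{1-a'}{1-a}\le1,$$
because this expression increases in $p$ and equals $1$ at $p=a$. Since $0\le w\le1$, Jensen's inequality gives $\mathbb E\,e^{w\ell_{a',a}(y_t)}\le1$. Hence $\mathbb E\,e^{Z_0(j)}\le1$, and Markov's inequality applies.

The second claim is symmetric, since $k_t(j)>0$ implies $\lceil x_t\rceil\ge j$. ∎

**Lemma 6.** For every outcome of the flips and all $1\le i\le j\le n$,
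$$\rho_0Z_0(j)+\rho_1Z_1(i)\ge TK-L .$$

*Proof.* First let $i=j$. By Jensen's inequality and (5),
$$\begin{aligned}
0\ge\ln\int_{j-1}^jf_T\ge\int_{j-1}^j\ln f_T
&=-L+\sum_t\big[k_t(j)\ell_{b',r}(y_t)+(1-k_t(j))\ell_{a',r}(y_t)\big]\\
&=-L+TK-\rho_0Z_0(j)-\rho_1Z_1(j).
\end{aligned}$$

Now let $i<j$. Put $w_t=k_t(i)-k_t(j)\ge0$ and $W=\sum_tw_t$. Let $\bar y=\sum_tw_ty_t/W$, or $\bar y=0$ if $W=0$. Since each $\ell_{x,z}$ is affine,
$$Z_0(j)-Z_0(i)=W\ell_{a',a}(\bar y),\qquad Z_1(i)-Z_1(j)=W\ell_{b',b}(\bar y).$$
If $\bar y\ge a'$, the first difference is nonnegative by (1), and the claim follows from the case $(i,i)$. Otherwise $\bar y\le b'$, so the second difference is nonnegative, and the claim follows from the case $(j,j)$. ∎

**Proposition 7.** For all $\rho_0,\rho_1>0$, the algorithm fails with probability at most $\delta$.

*Proof.* Let $j_0$ be the last coin with bias at most $a$, or $0$ if there is none. Let $j_1$ be the first coin with bias at least $b$, or $n+1$ if there is none. The good indices are the $i\in\{1,\dots,n-1\}$ with $j_0\le i<j_1$. Since a good index exists, it suffices to show $j_0\le\hat\jmath<j_1$.

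By Lemma 5, with probability at least $1-\delta$ we have $Z_0(j_0)<\lambda$ if $j_0\ge1$, and $Z_1(j_1)<\lambda$ if $j_1\le n$. On this event $\hat\jmath\ge j_0$. If $\hat\jmath\ge j_1$, Lemma 6 gives
$$TK-L\le\rho_0Z_0(\hat\jmath)+\rho_1Z_1(j_1)<(\rho_0+\rho_1)\lambda,$$
which contradicts (6). ∎

### 3.4 The upper bounds

Put $\beta_0=\phi(r)-\phi(a)$ and $\beta_1=\phi(b)-\phi(r)$. Evaluating the left side of (5) at $y=a$ gives $K=D(a\|r)-(1+\rho_0)D(a\|a')$, and similarly for the right side at $y=b$. By (2),
$$K=D(a\|r)-\frac{v(\xi_0)\beta_0^2}{2(1+\rho_0)}=D(b\|r)-\frac{v(\xi_1)\beta_1^2}{2(1+\rho_1)}\tag{7}$$
for some $\xi_0\in[a,a']$ and $\xi_1\in[b',b]$.

**Proof of Theorem 1.** Take $\rho_0=\rho_1=\rho$, and let $v_{\min}=\min_{[a,b]}v$. By (2) and (4), for $i=0,1$,
$$K\ge\frac{v_{\min}\beta_i^2}{2}\cdot\frac{\rho^2+\rho}{(1+\rho)^2}=\frac{\rho\,v_{\min}\beta_i^2}{2(1+\rho)}.$$
Together with (7), this gives
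$$C\le\max\{D(a\|r),D(b\|r)\}\le(1+\chi/\rho)K.$$
So $T\le\lceil(1+\chi/\rho)(L+2\rho\lambda)/C\rceil$. Now choose $\rho=\sqrt{\chi L/(2\lambda)}$. ∎

Theorem 1 also gives the upper bounds in Theorem 2(a) and 2(c).

**Upper bound in Theorem 2(b).** Let $s=\sqrt{\lambda/L}\to0$ and $\rho_i=s^{-1}\sqrt{\pi_iV_i/(2C)}$. Then $\rho_i=\Theta(1/s)$ and $\rho_0+\rho_1=\Gamma/(2s)$. Average the two expressions in (7) with weights $\pi_0,\pi_1$, and use (3):
$$K=C+D(r_*\|r)-\sum_{i=0,1}\frac{\pi_iv(\xi_i)\beta_i^2}{2(1+\rho_i)}.$$
The sum is $O(s\varepsilon^2)$. Also $K\le\min\{D(a\|r),D(b\|r)\}\le C$. Hence $D(r_*\|r)=O(s\varepsilon^2)$, so $r-r_*=o(\varepsilon)$.

Since also $a'-a\to0$ and $b-b'\to0$, we get $v(\xi_i)\beta_i^2=(1+o(1))V_i$. Therefore
$$K\ge C-(1+o(1))\sum_i\frac{\pi_iV_i}{2\rho_i}=C\big(1-(1+o(1))s\Gamma/2\big).$$
The numerator in (6) is $L(1+s\Gamma/2)$. Thus $CT\le L+(1+o(1))\Gamma\sqrt{L\lambda}$. ∎

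**Upper bound in Theorem 3.** Take $\rho_0=\rho_1=\rho$, where $\phi(x)=\rho\phi(a)/(1+\rho)$. By symmetry, $r=\frac12$ satisfies (4), and then $a'=x$. So
$$K=D(x\|\tfrac12)+\rho D(x\|a)=(L+2\rho\lambda)/S,$$
and $T=\lceil S\rceil$. ∎

## 4. A general lower bound

The hard instances have one jump, at an unknown position $\theta$. The coins on one side of the jump have bias strictly inside $(a,b)$, but the algorithm does not know which side. It can succeed by locating $\theta$ or by identifying that side, and it may switch adaptively between these goals. In the next lemma, condition (I) limits progress on the first goal, and (A) and (B) limit progress on the second.

**Lemma 8.** There is a constant $M=M(\tau)$ such that the following hold.

**(i)** $CT^*\ge L-M\sqrt L$.

**(ii)** Let $a<a'<b'<b$ be arbitrary, and put $g=b'-a'$ and $d=\max(a'-a,b-b')$. Let $R,E>0$. Suppose that for every $q\in[0,1]$ there are $m_0=m_0(q)$ and $m_1=m_1(q)$ in $[a,b]$ with $g\le m_1-m_0\le2g$ and
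$$I(q;m_0,m_1)\le R,\tag{I}$$
$$(1-q)D(m_0\|a')+qD(m_1\|b)\le E,\tag{A}$$
$$(1-q)D(m_0\|a)+qD(m_1\|b')\le E.\tag{B}$$
Then
$$T^*\ge\min\left\{\frac{L-M\sqrt L}{R},\ \frac{\lambda-M(1+d/g)\sqrt\lambda}{E}\right\}.\tag{8}$$

*Proof.* We start with (ii). Let $T=T^*$. We may assume $TR\le L$ and $TE\le\lambda$, since otherwise (8) holds. Condition (I) at $q=\frac12$ gives $R\ge g^2/2$. Conditions (A) and (B) at $q=0$ and $q=1$ give $E\ge d^2/2$. Hence
$$g\sqrt T\le\sqrt{2L},\qquad d\sqrt T\le\sqrt{2\lambda}.\tag{9}$$

*Step 1: two families of instances.* Let $\theta$ be uniform on $\{1,\dots,n-1\}$.

- In family $A$, coins $1,\dots,\theta$ have bias $a'$ and the others have bias $b$. Any output $\hat\imath>\theta$ is wrong.
- In family $B$, coins $1,\dots,\theta$ have bias $a$ and the others have bias $b'$. Any output $\hat\imath<\theta$ is wrong.

Let $P_A$ and $P_B$ be the corresponding joint laws of $\theta$ and the outcomes $Y_1,\dots,Y_T$. By fixing the random seed and padding with extra flips, we obtain a deterministic algorithm that makes exactly $T$ flips and satisfies
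$$P_A(\hat\imath>\theta)+P_B(\hat\imath<\theta)\le2\delta.\tag{10}$$

*Step 2: an auxiliary law.* Let $X_t=1$ if the coin flipped at time $t$ has index greater than $\theta$, and $X_t=0$ otherwise. Let $\mathcal F_t=\sigma(Y_1,\dots,Y_t)$ and $\mathcal G_t=\sigma(\theta,Y_1,\dots,Y_t)$.

We define a law $Q$ inductively; it need not come from an instance. Under $Q$, the position $\theta$ is uniform. Once $Q$ is defined on $\mathcal G_{t-1}$, set
$$q_t=Q(X_t=1\mid\mathcal F_{t-1}),\qquad m_{t,i}=m_i(q_t),\qquad \bar m_t=(1-q_t)m_{t,0}+q_tm_{t,1}.$$
Given $\mathcal G_{t-1}$, let $Y_t$ be Bernoulli with mean $m_{t,X_t}$.

Under $Q$, the variables $U_t=Y_t-m_{t,X_t}$ are martingale differences for $(\mathcal G_t)$. The variables $W_t=Y_t-\bar m_t$ are martingale differences for $(\mathcal F_t)$. Both are bounded by $1$ in absolute value, and
$$X_t-q_t=\frac{W_t-U_t}{m_{t,1}-m_{t,0}}.\tag{11}$$

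*Step 3: concentration of likelihood ratios.* Consider any law $P$ under which $\theta$ is uniform and $Y_t$, given $\mathcal G_{t-1}$, is Bernoulli with mean $z_{t,X_t}$. Assume that $z_{t,0},z_{t,1}\in[a,b]$ are $\mathcal F_{t-1}$-measurable and that $|z_{t,i}-m_{t,i}|\le w$. Put
$$c_{t,i}=D(m_{t,i}\|z_{t,i})=O(w^2),\qquad \sigma_{t,i}=\phi(m_{t,i})-\phi(z_{t,i})=O(w),$$
$$\bar c_t=(1-q_t)c_{t,0}+q_tc_{t,1},\qquad h_t=\frac{c_{t,1}-c_{t,0}}{m_{t,1}-m_{t,0}}=O(w^2/g).$$
By (1) and (11),
$$\ln\frac{dQ}{dP}=\sum_t\big(c_{t,X_t}+\sigma_{t,X_t}U_t\big)=\sum_t\bar c_t+\sum_t(\sigma_{t,X_t}-h_t)U_t+\sum_th_tW_t.$$
The last two sums are martingales, for $(\mathcal G_t)$ and $(\mathcal F_t)$ respectively. Each has $L^2(Q)$-norm $O((w+w^2/g)\sqrt T)$. By Chebyshev's inequality, with $Q$-probability at least $5/6$,
$$\ln\frac{dQ}{dP}\le\sum_t\bar c_t+O\big((w+w^2/g)\sqrt T\big).\tag{12}$$

*Step 4: three comparisons.* Let $P_I$ be the law with $z_{t,0}=z_{t,1}=\bar m_t$. Under $P_I$ the outcomes are independent of $\theta$, so $P_I(\hat\imath=\theta)\le1/(n-1)$. For this law we can take $w=2g$, and $\bar c_t\le R$ by (I).

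For $P_A$ and $P_B$ we have $\bar c_t\le E$, by (A) and (B). Here we can take $w=2d$. Indeed, $m_0,a,a'\in[a,b-g]$ and $m_1,b',b\in[a+g,b]$, and both intervals have length at most $2d$.

By (9) and (12), there are a constant $M_1$ and an event $G$ with $Q(G)\ge\frac12$ on which
$$\ln\frac{dQ}{dP_I}\le TR+M_1\sqrt L,\qquad \max\Big\{\ln\frac{dQ}{dP_A},\ln\frac{dQ}{dP_B}\Big\}\le TE+M_1(1+d/g)\sqrt\lambda.$$
Split $G$ according to whether $\hat\imath=\theta$, $\hat\imath>\theta$ or $\hat\imath<\theta$. Change measure to $P_I$, $P_A$ and $P_B$ respectively. By (10),
$$\frac12\le\frac{e^{TR+M_1\sqrt L}}{n-1}+2\delta\,e^{TE+M_1(1+d/g)\sqrt\lambda}.$$
One of the two terms is at least $\frac14$. Taking logarithms gives (8), since $L,\lambda\ge1$ lets us absorb additive constants into $M$.

*Part (i).* Use $m_0=a$, $m_1=b$, $g=2\varepsilon$ and $R=C$, and again assume $TC\le L$. Now $Q$ is the true law for the instances with biases $a$ and $b$, on which $\theta$ is the only good index. Fix a seed with $Q(\hat\imath=\theta)\ge\frac12$. Applying (12) to $P_I$ alone gives $\frac12-\frac16\le e^{TC+M_1\sqrt L}/(n-1)$, which proves (i). ∎

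## 5. The lower bounds in Theorem 2

### Part (b)

Fix $\zeta\in(0,1)$ and let $s=(1-\zeta)\sqrt{\lambda/L}\to0$. With $v_0=v(a)$ and $v_1=v(b)$, put
$$d_i=s\sqrt{2Cv_i/\pi_i}=\Theta(s\varepsilon),\qquad a'=a+d_0,\qquad b'=b-d_1.$$
Then $g=(2-o(1))\varepsilon$ and $d/g\to0$. By (2) and (1),
$$D(a'\|a)=(1+o(1))\frac{s^2C}{\pi_0},\qquad D(a'\|r_*)=C-s\sqrt{2CV_0/\pi_0}+O(s^2C).$$
The same formulas hold for $D(b'\|b)$ and $D(b'\|r_*)$, with index $1$ in place of $0$. We choose $(m_0,m_1)$ in two cases. All estimates are uniform in $q$.

*Case $|q-\pi_1|\le s^{1/3}$.* Take $(m_0,m_1)=(a',b')$. The left sides of (A) and (B) are $(1+o(1))s^2C$. By (3),
$$I(q;a',b')\le(1-q)D(a'\|r_*)+qD(b'\|r_*)=C\big(1-(1+o(1))s\Gamma\big).$$

*Case $|q-\pi_1|>s^{1/3}$.* Take the midpoints $m_0=a+d_0/2$ and $m_1=b-d_1/2$. Each divergence in (A) and (B) equals $(1+o(1))s^2C/(4\pi_i)$ for the relevant $i$. This is eventually below $s^2C$, since $\pi_i>\frac13$.

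For small $s$, the mean $(1-q)m_0+qm_1$ is at distance at least $\varepsilon s^{1/3}$ from $r_*$, and $D(m_i\|r_*)\le C$. So (3) gives
$$I(q;m_0,m_1)\le C-2\varepsilon^2s^{2/3}\le C(1-s\Gamma).$$

Thus Lemma 8(ii) applies with $R=C(1-(1+o(1))s\Gamma)$ and $E=(1+o(1))s^2C$. Since $\lambda\to\infty$, the second term in (8) is $(1+o(1))L/((1-\zeta)^2C)$. The first term is $(1+o(1))L/C$, so it is eventually the smaller one. Hence
$$CT^*\ge L+(1-\zeta-o(1))\,\Gamma\sqrt{L\lambda}-O(\sqrt L).$$
The last term is $o(\sqrt{L\lambda})$, and $\zeta$ was arbitrary. ∎

### Part (c)

By passing to subsequences, we may assume that $\lambda$ is bounded or that $\lambda\to\infty$. In the first case Lemma 8(i) suffices. In the second, put
$$u=\frac{\sqrt L}{\sqrt L+\sqrt{2\lambda}},\qquad a'=\tau-u\varepsilon,\qquad b'=\tau+u\varepsilon.$$
Then $g=2u\varepsilon$ and $d=(1-u)\varepsilon$. With $\eta=2q-1$, take $m_0=a'+\eta d/2$ and $m_1=b'+\eta d/2$.

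Uniformly on $[a,b]$, we have $D(x\|z)=(1+O(\varepsilon))\,C(x-z)^2/\varepsilon^2$. Up to the factor $(1+O(\varepsilon))C/\varepsilon^2$, the left side of (I) is therefore $q(1-q)g^2\le u^2\varepsilon^2$. Up to the same factor, the left sides of (A) and (B) are both
$$d^2\Big(\frac{\eta^2}4+\frac{1-\eta^2}2\Big)\le\frac{d^2}2.$$
So Lemma 8(ii) applies with $R=(1+o(1))u^2C$ and $E=(1+o(1))(1-u)^2C/2$.

Finally, $(1+d/g)\sqrt\lambda=O(\sqrt\lambda+\lambda/\sqrt L)=o(\lambda)$. Both terms in (8) are therefore $(1+o(1))(\sqrt L+\sqrt{2\lambda})^2/C$. ∎

### Part (a)

Part (b) holds along every sequence. Hence there is a constant $c\in(0,\frac14)$ such that
$$CT^*-L\ge\tfrac12\Gamma\sqrt{L\lambda}\qquad\text{whenever } 1/c\le\lambda\le cL.$$
This proves (a) in that range.

Now suppose $L\ge c^{-2}$ and $\lambda>cL$. Since $T^*$ is nondecreasing in $\lambda$, we have $CT^*\ge(1+\frac12\Gamma\sqrt c)L$. Thus $CT^*-L=\Omega(CT^*)$.

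Consider the two instances with biases in $\{a,b\}$ whose unique good indices are $1$ and $2$. The divergence between their transcript laws is $O(\varepsilon^2T^*)$ by the chain rule. By data processing it is at least $D(\delta\|1-\delta)=\Omega(\lambda)$. So $CT^*=\Omega(\lambda)$, and therefore $CT^*-L=\Omega(\lambda)=\Omega(\lambda+\sqrt{L\lambda})$. ∎

## 6. The case $\tau=\frac12$

Here the conditions of Lemma 8 can be met with no loss.

**Lemma 9.** Let $\tau=\frac12$, $a'\in(a,\frac12)$ and $b'=1-a'$. The hypothesis of Lemma 8(ii) holds with $R=D(a'\|\frac12)$ and $E=\frac12D(a'\|a)$.

*Proof.* Let $\Delta=D(a'\|a)$, $\gamma=\phi(a')-\phi(a)$ and $\kappa=\Delta/\gamma$. By (1), $\Delta+D(a\|a')=\gamma(a'-a)$, so $\kappa\le a'-a$. With $\eta=2q-1$, set
$$m_0=a'+\eta\kappa,\qquad m_1=b'+\eta\kappa.$$
These lie in $[a,b]$ and differ by $g$.

*Conditions (A) and (B).* Let $J=(1-q)D(m_0\|a')+qD(m_1\|b')$. By (1) and symmetry,
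$$D(m_0\|a)=D(m_0\|a')+(1+\eta)\Delta,\qquad D(m_1\|b)=D(m_1\|b')+(1-\eta)\Delta.$$
So the left sides of (A) and (B) both equal $J+(1-\eta^2)\Delta/2$.

Since $v$ increases on $[a,a']$, (2) gives $\Delta\le\gamma^2v(a')/2$. Using $v(a')=v(b')$, we get
$$J\le\frac{\eta^2\kappa^2}{v(a')}=\frac{\eta^2\Delta^2}{\gamma^2v(a')}\le\frac{\eta^2\Delta}2.$$
This proves (A) and (B).

*Condition (I).* The cases $q\in\{0,1\}$ are trivial. Otherwise, the function $k\mapsto I(q;a'+\eta k,b'+\eta k)$ is convex on $[0,a']$, and this interval contains $\kappa$. It suffices to bound the function by $R$ at both endpoints.

At $k=0$, this follows from (3) with $r=\frac12$.

At $k=a'=(1-g)/2$, the two biases are $q-gq$ and $q+g(1-q)$, and their weighted mean is $q$. The value is thus $F_q(g)$, where
$$F_q(u)=(1-q)\,D(q-uq\,\|\,q)+q\,D(q+u(1-q)\,\|\,q).$$
We have $F_q(0)=F_q'(0)=0$. With $w=q(1-q)$, for $0\le u<1$,
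$$F_q''(u)=\frac{w}{1-u}\left(\frac1{1-q+uq}+\frac1{q+u(1-q)}\right)=\frac{1+u}{1-u}\cdot\frac{w}{u+w(1-u)^2}.$$
This is nondecreasing in $w$, so it is largest at $q=\frac12$. Integrating twice gives $F_q(g)\le F_{1/2}(g)=D(a'\|\frac12)$. ∎

**Lower bound in Theorem 3.** Let $x$ and $S$ be as in the theorem, and put $g_x=1-2x$ and $d_x=x-a$. Then
$$L/S=D(x\|\tfrac12)=\Theta(g_x^2),\qquad \lambda/S=\tfrac12D(x\|a)=\Theta(d_x^2).$$
So $d_x/g_x\le M_2\sqrt{\lambda/L}$ for a constant $M_2$.

If $\lambda\ge L$, apply Lemmas 8 and 9 with $a'=x$. Both terms in (8) are at least $(1-O(L^{-1/2}))S$.

If $\lambda<L$, put
$$M_3=M(1+M_2),\qquad \alpha=\max\{0,\,1-M_3/\sqrt\lambda\},\qquad a'=a+\alpha d_x.$$
Then $0\le x-a'\le M_3d_x/\sqrt\lambda=O(g_x/\sqrt L)$. Since $|\phi(x)|=O(g_x)$, (1) gives
$$R:=D(a'\|\tfrac12)=D(x\|\tfrac12)+|\phi(x)|(x-a')+D(a'\|x)=\big(1+O(L^{-1/2})\big)\frac LS.$$
Hence $(L-M\sqrt L)/R\ge(1-O(L^{-1/2}))S$.

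If $\alpha=0$, then $R=C$, and Lemma 8(i) finishes the proof. If $\alpha>0$, apply Lemmas 8 and 9 with this $a'$. Convexity gives $E=\frac12D(a'\|a)\le\alpha\lambda/S$. Also $d/g\le d_x/g_x\le M_2$. So the second term in (8) is at least $\alpha\lambda/E\ge S$, and the first was bounded above. ∎

**Proof of Proposition 4.** Make the queries of Section 3 with the parameters used for Theorem 3, but with $\lambda/2$ in place of $\lambda$. This takes $T=\lceil S(L,\lambda/2)\rceil$ flips. By Theorems 2(b) and 3,
$$CT=L+(1+o(1))\Gamma\sqrt{L\lambda/2}.$$
Lemma 6 gives $Z_0(j)+Z_1(j)\ge\lambda$ for every $j$.

Let $\theta$ be the unique good index, so that $p_\theta=a$ and $p_{\theta+1}=b$. In each round, at most one of the weights $1-k_t(\theta)$ and $k_t(\theta+1)$ is nonzero. The proof of Lemma 5 therefore gives $\mathbb E\,e^{Z_0(\theta)+Z_1(\theta+1)}\le1$.

So with probability at least $1-\delta/2$ we have $Z_0(\theta)+Z_1(\theta+1)<\lambda$, and hence $Z_1(\theta+1)\ne Z_1(\theta)$. This forces some $x_t\in(\theta-1,\theta+1)$, so coin $\theta$ or coin $\theta+1$ was flipped.

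Now apply Theorem 1, with failure probability $\delta/2$, to the flipped coins and their neighbours. There are at most $3T$ of them, and they include $\theta$ and $\theta+1$. This finds $\theta$ with $O(\ln T+\lambda)/C$ further flips, which is $o(\sqrt{L\lambda})$ for fixed $\varepsilon$. ∎

## 7. What remains open

Two constants are not determined here. One is the coefficient of $\sqrt{\ln n}$ when $\delta$ is fixed. The other is the leading constant when $\tau\ne\frac12$, $\varepsilon$ is fixed and $\delta=n^{-\Omega(1)}$. Theorem 2(a) gives the correct order in both cases, provided $\delta\le\delta_0$.
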